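# Two commutation relations linearize the box-ball system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi proved that rigged configurations are action-angle variables for the box-ball system: one time step preserves the Young diagram and adds to each rigging the length of its row. We give a self-contained proof of about one page. We label each box by an integer whose parity tells whether it holds a ball, and let the carrier lower the label wherever it acts. The theorem then follows from two commutation relations. The same proof covers carriers of every capacity.

## 1. Known results and what is new

Kuniba, Okado, Takagi and Yamada [KOTY] conjectured that the Kerov–Kirillov–Reshetikhin (KKR) bijection [KKR] linearizes the box-ball system of Takahashi and Satsuma [TS]. For one kind of ball, this is the main theorem of Takagi [T, §5]. Several proofs are known.

- **Takagi [T]** constructs two maps from rigged configurations to states, one inserting pairs 01 and the other pairs 10. Three inductions compare their block endpoints, their arc diagrams and their riggings. The proof treats infinite carrier capacity.
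- **Kuniba, Okado, Sakamoto, Takagi and Yamada [KOSTY]** treat all capacities and several kinds of balls. They use the theorem that rigged configurations are invariant under the combinatorial $R$-matrix [KSS].
- **Kakei, Nimmo, Tsujimoto and Willox [KNTW]** give the simplest proof that I know in the literature. They use arc diagrams to relate 10-elimination and 01-elimination to the dynamics. They then extract a set of riggings from each elimination and compare the two, using a lemma on renumbering positions and an analysis of four cases. Finite capacity needs a further section.
- **Ferrari, Nguyen, Rolla and Wang [FNRW]** linearize the system by a slot decomposition. **Mucciconi, Sasada, Sasamoto and Suda [MSSS]** do so with seat numbers, matching points and effective positions, and relate both methods to the KKR bijection. These methods also handle infinitely many balls, which we do not consider.

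The theorem below is therefore known, and the contribution is its proof. Eliminating pairs from a state erases the information that the riggings record, so the elimination proofs have to follow the riggings by a separate argument. We instead extend the dynamics to *labelled* configurations, which retain that information. Inserting a rigging adds 2 to some labels. The carrier sees only parities, so it commutes with the insertion. This observation replaces the separate argument.

The proof consists of one definition, one lemma and one induction. It needs no second scattering map, comparison of arc diagrams, renumbering, identification of solitons or crystal theory. It quotes no earlier result.

Some ingredients have precedents. The operators $\Phi$ and $\Omega$ below are part of Takagi's statement. Our double marks correspond to the "0-solitons" of [YYT]. Run lengths are the ultradiscrete Toda coordinates of [NTT], and runs of length zero appear in [ER]. The extra seat in our lemma plays the role of seat number 1 in [MSSS]. If the labels are forgotten, the lemma gives the known fact that elimination commutes with time evolution up to a shift [KNTW, §2.1]. To my knowledge, the labelled dynamics and its use to obtain the evolution of the riggings are new.

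## 2. The theorem

**States.** Boxes and walls are indexed by $\mathbb Z$, with box $x$ between walls $x-1$ and $x$. In a *state*, finitely many boxes are full (they hold one ball) and the rest are empty. Put a *mark* on every wall that separates a full box from an empty one. This identifies states with finite subsets of $\mathbb Z$ of even size.

**Dynamics.** A carrier with $c\in\{0,1,2,\dots,\infty\}$ seats, all vacant at first, passes the boxes from left to right [TM]. At a full box it picks up the ball if it has a vacant seat. At an empty box it drops a ball if it has one. In either case we say that it *acts* at that box. One pass is one time step.

For $c=\infty$ this agrees with the rule in [T]. That rule repeatedly joins adjacent (full, empty) pairs, ignoring boxes already joined, and then exchanges the contents of each pair. The carrier acts at both boxes of an adjacent (full, empty) pair and leaves with its load unchanged, so deleting the pair does not affect it elsewhere. When no pair remains, no ball remains and the carrier does nothing. Hence it acts exactly at the joined boxes.

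**Three operators.** Let $\mathcal H$ be the set of finite *multisets* of integers of even size,
$$A=\{\alpha_1\le\alpha_2\le\dots\le\alpha_{2n}\}.$$
We still call their elements marks. Define operators on $\mathcal H$ as follows.

- $S$ replaces each $\alpha_k$ by $\alpha_k+1$.
- $\Phi$ replaces each $\alpha_k$ by $\alpha_k+k$.
- $\Omega_X$, for a finite multiset $X$ of integers, adds two copies of each element of $X$.

**Inverse scattering.** A *rigged configuration* is a sequence $J=(J_1,J_2,\dots)$ of finite multisets of integers, with $J_i=\emptyset$ for all $i$ greater than some $m$. Its Young diagram has $|J_i|$ rows of length $i$, and $J_i$ lists their riggings. Put
$$M(J)=\Phi\,\Omega_{J_1}\,\Phi\,\Omega_{J_2}\cdots\Phi\,\Omega_{J_m}(\emptyset).$$
This does not depend on the choice of $m$. It is a state, because $\Phi$ produces distinct marks. It is exactly Takagi's inverse scattering transform [T, §§4, 6], where the marks are arranged in a two-row matrix and $\Phi$ is called $\Phi_1$.

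Write $X+t$ for the multiset obtained by adding $t$ to every element of $X$.

> **Theorem.** The map $M$ is a bijection from rigged configurations to states. For every $c\in\{0,1,2,\dots,\infty\}$, one pass of the carrier with $c$ seats takes $M(J)$ to $M(J^c)$, where
> $$J^c_i=J_i+\min(i,c)\qquad(i\ge1).$$

The case $c=\infty$ is Takagi's theorem. As in [T], there is no restriction on the positions of the balls or the signs of the riggings.

## 3. Proof

### The labelled dynamics

Given $A=\{\alpha_1\le\dots\le\alpha_{2n}\}\in\mathcal H$, label each box by the number of marks to its left:
$$h_A(x)=\#\{k:\alpha_k<x\}.$$
The labels determine $A$. Declare a box full if its label is odd and empty if it is even. When the marks are distinct, this is the identification of §2.

The boxes with label $k$ form the $k$th *run*, $\alpha_k<x\le\alpha_{k+1}$, where $\alpha_0=-\infty$ and $\alpha_{2n+1}=\infty$. A run may have length zero.

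Send the carrier with $c$ seats through these boxes. It does nothing in run $0$. The boxes of a run are all full or all empty, so in run $k\ge1$ it acts at the first $d_k$ boxes and no others, for some finite $d_k\ge0$. Define
$$T_cA=\{\alpha_1+d_1\le\alpha_2+d_2\le\dots\le\alpha_{2n}+d_{2n}\}.\tag{1}$$
This list is ordered because $\alpha_k\le\alpha_k+d_k\le\alpha_{k+1}$.

Moving a mark to the right past a box lowers that box's label by one. So (1) is equivalent to
$$h_{T_cA}(x)=\begin{cases}h_A(x)-1&\text{if the carrier acts at }x,\\ h_A(x)&\text{otherwise.}\end{cases}\tag{2}$$
In particular, $T_c$ changes the contents of the boxes exactly as the carrier does. Also, $T_0$ is the identity.

### The two relations

We use the convention $\infty\pm1=\infty$.

> **Lemma.** On $\mathcal H$, for every $c$ and $X$,
> $$\text{(a)}\quad T_c\,\Omega_X=\Omega_X\,T_c,\qquad\qquad\text{(b)}\quad T_{c+1}\,\Phi=S\,\Phi\,T_c .$$

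*Proof.* (a) The operator $\Omega_X$ adds the even number $2\,\#\{y\in X:y<x\}$ to the label of box $x$. No parity changes, so the carrier acts at the same boxes as before. By (2), both sides give the same labels.

(b) For $1\le k\le 2n$, regard run $k$ of $\Phi A$ as one *new* box followed by a copy of run $k$ of $A$, whose boxes we call *old*. The new boxes are alternately full and empty, starting with a full one.

Regard the larger carrier as having $c$ ordinary seats and one extra seat. We may choose which available seat it uses at each action. Fill the extra seat at the new box of each odd run, and vacate it at the new box of each even run. The extra seat is then occupied at every full old box and vacant at every empty old box, so it is never usable at an old box.

The ordinary seats therefore behave on the old boxes exactly as the carrier with $c$ seats does on $A$. Thus the larger carrier acts $d_k+1$ times in run $k$. By (1), both $T_{c+1}\Phi A$ and $S\Phi T_cA$ have $k$th mark $\alpha_k+k+d_k+1$. ∎

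### Proof of the theorem

*Linearity.* By their definitions, $S\Phi=\Phi S$ and $S\,\Omega_X=\Omega_{X+1}S$. Hence applying $S$ to $M(J)$ adds 1 to every rigging.

We prove $T_cM(J)=M(J^c)$ for all $c$ by induction on $m$. This is trivial if $m=0$ or $c=0$. Otherwise the lemma gives
$$T_cM(J)=T_c\,\Phi\,\Omega_{J_1}M(J_2,J_3,\dots)=S\,\Phi\,\Omega_{J_1}\,T_{c-1}M(J_2,J_3,\dots).$$
By induction, $T_{c-1}$ adds $\min(i-1,c-1)$ to $J_i$ for each $i\ge2$. Then $S$ adds 1 to every $J_i$, including $J_1$. The total added to $J_i$ is $\min(i,c)$.

*Bijectivity.* The operator $\Phi$ is a bijection from $\mathcal H$ to the set of states. By removing pairs of equal marks, every element of $\mathcal H$ can be written uniquely as $\Omega_XA'$ with $A'$ a state. So every state $A$ is uniquely $\Phi\,\Omega_XA'$.

If $A\ne\emptyset$, then $A'$ is empty or has smaller diameter than $A$. Repeating the decomposition therefore reaches $\emptyset$ and produces the unique $J$ with $M(J)=A$. (This procedure is Takagi's direct scattering map.) ∎

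The map $J\mapsto J^c$ is invertible, so the theorem solves the initial value problem in both time directions. At any time $t\in\mathbb Z$, the riggings are $J_i+t\min(i,c)$.

### Example

The first state shown in [T] is $\{0,4,6,9,11,12,15,16\}=\Phi B$, where
$$B=\{-1,2,3,5,6,6,8,8\}=\Omega_{\{6,8\}}\{-1,2,3,5\}.$$
On $B$, the infinite carrier acts at boxes $0,\dots,9$:

| box | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| label before | 0 | 1 | 1 | 1 | 2 | 3 | 3 | 4 | 6 | 6 | 8 | 8 |
| label after | 0 | 0 | 0 | 0 | 1 | 2 | 2 | 3 | 5 | 5 | 7 | 8 |

Thus $T_\infty B=\{2,3,5,6,6,8,8,9\}$, which still has double marks at 6 and 8. Applying $S\Phi$ gives $\{4,6,9,11,12,15,16,18\}$, the second state shown in [T]. The riggings $J_1=\{6,8\}$ have become $\{7,9\}$.

## Appendix. Agreement with the KKR algorithm

The proof above is complete without this appendix. Some authors define the riggings by the KKR algorithm, which Takagi showed to be $M^{-1}$ [T, §9]. We verify this so that their form of the theorem is also proved here.

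The algorithm starts from the empty configuration and adds the balls from left to right. Suppose the balls so far lie in boxes $\le L$ and have produced $J$. The vacancy numbers are
$$p_i=L-2\sum_j\min(i,j)\,|J_j|\qquad(i\ge0).$$
Let $s$ be the largest $i\ge1$ with $p_i\in J_i$, or $s=0$ if there is none. To add a ball in box $L+1$, the algorithm removes one copy of $p_s$ from $J_s$ (if $s\ge1$) and inserts $p_{s+1}-1$ into $J_{s+1}$. In the usual language, it lengthens a longest singular row and makes it singular again. Call the result $J'$.

By induction on the number of balls, assume that $M(J)$ is the state formed by the balls so far. We must show that $M(J')=M(J)\,\triangle\,\{L,L+1\}$, where $\triangle$ is symmetric difference.

Put $A_i=M(J_{i+1},J_{i+2},\dots)$ for $i\ge0$ and $B_i=\Omega_{J_i}A_i$ for $i\ge1$. Define $A_i'$ and $B_i'$ likewise from $J'$. Then $A_{i-1}=\Phi B_i$, and $\Phi$ adds $|B_i|=p_{i-1}-p_i$ to the largest mark of $B_i$. Starting from $p_0=L$, it follows that all marks of $A_i$ and $B_i$ are at most $p_i$, and that
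$$p_{i-1}\in A_{i-1}\iff p_i\in B_i\iff p_i\in J_i\ \text{ or }\ p_i\in A_i .$$
Since $A_i$ is empty for large $i$, we have $p_i\in A_i$ exactly when $i<s$.

We claim that
$$A_i'=A_i\,\triangle\,\{p_i,p_i+1\}\qquad(i=s,s-1,\dots,0).\tag{3}$$
All marks of $B_{s+1}$ are at most $p_{s+1}-1$, and $B'_{s+1}$ has two further marks equal to $p_{s+1}-1$. The operator $\Phi$ sends these to $p_s$ and $p_s+1$. This gives (3) for $i=s$.

Suppose (3) holds for some $i$ with $1\le i\le s$. Then $B_i'$ is $B_i$ with one copy of its largest mark $p_i$ raised by one. For $i<s$, this holds because $p_i\in A_i$ and $J_i'=J_i$. For $i=s$, it holds because $A_s'$ gains $p_s$ and $p_s+1$, while $\Omega_{J_s'}$ inserts two fewer copies of $p_s$. Applying $\Phi$ gives (3) for $i-1$. The case $i=0$ is the required identity. ∎
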